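\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}{Fact}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{q}[theorem]{Question}

\DeclareMathOperator{\non}{non}
\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand\zfc{\axiomfont{ZFC}}
\newcommand\ch{\axiomfont{CH}}
\newcommand\ma{\axiomfont{MA}}
\def\s{\subseteq}

\subjclass[2020]{Primary 03E02; Secondary 03E05, 03E17, 05C55}

\title{On the partition relation $\omega_1^2\rightarrow(\omega_1\omega,3,\ldots,3)^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
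Answering a question that goes back to a 1987 paper of Baumgartner and Hajnal,
we prove in $\zfc$ that $\omega_1^2\rightarrow(\omega_1\omega,3,\ldots,3)^2$ holds for every finite number of colors.

We also show that if there is a nonmeager set of reals of size $\aleph_1$,
then $\omega_1^2$ cannot be lowered, and none of the $3$'s can be raised to $4$.
\end{abstract}
\maketitle

\section{Introduction}
In 1970, Erd\H{o}s and Hajnal \cite{EH70} proved that $\omega_1^2\rightarrow(\omega_1\alpha,3)^2$ for every countable ordinal $\alpha$.
For $\alpha=\omega$, Baumgartner and Hajnal later found that the triangle may be accompanied by a second triangle,
but not enlarged to a set of four points.

\begin{fact}[\cite{BH87}]\label{fact1}\leavevmode
\begin{enumerate}
\item $\omega_1^2\rightarrow(\omega_1\omega,3,3)^2$;
\item $\ch$ implies that $\omega_1^2\nrightarrow(\omega_1\omega,4)^2$.
\end{enumerate}
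\end{fact}

Their work left open whether Clause~(1) extends to three triangles, and more generally to any finite number of them.
This is Problem~1171 in the database of Erd\H{o}s problems \cite{EP}.
By Clause~(2), one cannot merge the extra colors and appeal to the finite Ramsey theorem.
One could remove the colors one at a time if $\omega_1\omega\rightarrow(\omega_1\omega,3)^2$ were available,
but that relation is independent of $\zfc$.

\begin{fact}[\cite{EH71}, \cite{Bau89}]\label{fact2}\leavevmode
\begin{enumerate}
\item $\ch$ implies that $\omega_1\omega\nrightarrow(\omega_1\omega,3)^2$;
\item $\ma_{\aleph_1}$ implies that $\omega_1\omega\rightarrow(\omega_1\omega,3)^2$.
\end{enumerate}
\end{fact}

So the answer is affirmative under $\ma_{\aleph_1}$.
Our main result is that no additional axiom is needed.

\begin{thma} For every positive integer $k$,
$$\omega_1^2\rightarrow(\omega_1\omega,\underbrace{3,\ldots,3}_{k})^2.$$
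\end{thma}

The proof resembles an argument from Rinot's paper \cite{Rin22} on the ideals $J[\kappa]$ and $J_\omega[\kappa]$.
A witness to membership in $J_\omega[\kappa]$ is a list of finite-valued guesses such that every target is met by some guess on the list.
In \cite[Claim~4.1.1]{Rin22}, the two quantifiers are exchanged:
if each guess had a counterexample, then the counterexamples could be merged into one target,
and the guess meeting that target would defeat its own counterexample.
Our argument has a similar shape, with a list of $k\cdot 2^k$ many finite guesses.
Lemma~\ref{list} shows that every target is met by one of them, and Lemma~\ref{swap} exchanges the quantifiers.

The meeting numbers of \cite{Rin22} enter when we ask whether Theorem~A can be improved.
The hypothesis of Fact~\ref{fact2}(1) was weakened by Takahashi \cite{Tak87} to $\mathfrak d=\aleph_1$ together with the stick principle,
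by Larson \cite{Lar98} to $\mathfrak d=\aleph_1$ alone,
and by Lambie-Hanson and Weinert \cite{LHW19} to $\mathfrak b=\aleph_1$ together with the stick principle.
Chen, Garti and Weinert \cite{CGW20} derived the conclusion of Fact~\ref{fact1}(2) from the last of these hypotheses.
We obtain both negative relations from $\non(\mathcal M)=\aleph_1$,
which by \cite[Theorem~B]{Rin22} says exactly that $J[\aleph_2]$ contains a stationary set.
This covers the Cohen model, where all of the above hypotheses fail.

\begin{thmb} If there is a nonmeager set of reals of size $\aleph_1$, then:
\begin{enumerate}
\item $\omega_1^2\nrightarrow(\omega_1\omega,4)^2$;
\item $\alpha\nrightarrow(\omega_1\omega,3)^2$ for every $\alpha<\omega_1^2$.
\end{enumerate}
\end{thmb}

Nothing in the proof of Theorem~A is special to $\omega_1$.
It is the case $(\kappa,\lambda)=(\omega,\omega_1)$ of the following theorem.

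\begin{thmc} Suppose that $\kappa$ and $\lambda$ are infinite regular cardinals with $\lambda>2^{<\kappa}$.
Then, for every positive integer $k$,
$$\lambda\cdot(2^{<\kappa})^+\rightarrow(\lambda\cdot\kappa,(3)_k)^2.$$
\end{thmc}

\subsection{Notation and preliminaries}
Products appearing in partition relations are ordinal products, and $\omega_1^2$ is $\omega_1\cdot\omega_1$.
For a coloring $c$ of pairs, a set is \emph{$i$-homogeneous} iff all of its pairs have color $i$.
The relation $\alpha\rightarrow(\beta_0,\ldots,\beta_k)^2$ asserts that for every $c:[\alpha]^2\rightarrow k+1$,
there are $i\le k$ and an $i$-homogeneous set of order-type $\beta_i$.
We write $(3)_k$ for a string of $k$ many $3$'s.
The least size of a nonmeager set of reals is denoted by $\non(\mathcal M)$,
and $H_\theta$ is the collection of sets of hereditary cardinality less than $\theta$.
We shall use Ramsey's theorem, as well as the Erd\H{o}s--Dushnik--Miller theorem \cite{DM41}
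that $\lambda\rightarrow(\lambda,\omega)^2$ for every infinite cardinal $\lambda$.

\section{Finite guesses}\label{secguess}
In this section and the next, $\kappa$, $\lambda$ and $k$ are as in Theorem~C.
Put $\nu:=2^{<\kappa}$ and $\mu:=\nu^+$, so that $\kappa\le\nu<\mu\le\lambda$.
As $\kappa$ is regular, $\nu^{<\kappa}=\nu$.
Let $W:=\mu\times\lambda$, ordered lexicographically in type $\lambda\cdot\mu$,
and fix a coloring $c:[W]^2\rightarrow k+1$.
Finally, put $n:=k\cdot 2^k$.

\begin{defn}\leavevmode
\begin{itemize}
\item A \emph{column} is a set of the form $\{\alpha\}\times\lambda$ with $\alpha<\mu$.
A \emph{slice} is a subset of size $\lambda$ of a single column;
\item A subset of $W$ is \emph{large} iff it includes slices from $\mu$ many columns. Otherwise, it is \emph{small};
\item For $x\in W$ and $i\le k$, let $N_i(x):=\{y\in W\setminus\{x\}\mid c(\{x,y\})=i\}$;
\item For a slice $A$ and $x\in W$, let
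$$T(A,x):=\{i\in\{1,\ldots,k\}\mid A\cap N_i(x)\text{ is a slice}\}.$$
\end{itemize}
\end{defn}

Since $\lambda$ and $\mu$ are regular and greater than $\nu$, a union of $\nu$ many small sets is small.

\begin{defn}\label{meets} A \emph{guess} is a pair $(x,R)$ in which $x\in W$ and $R$ is a finite subset of $W$.
It \emph{meets} a slice $A$ iff there are a slice $A'\s A$ and a function $r:T(A,x)\rightarrow R$
such that $A'\s N_i(r(i))$ for every $i\in T(A,x)$.
\end{defn}

To see the purpose of this definition, suppose that there are no $i$-homogeneous triangles.
Then the color $i$ does not occur on pairs from $N_i(r(i))$.
So a guess that meets $A$ removes from $A'$ all the nonzero colors that $x$ attains $\lambda$ many times on $A$.

\begin{lemma}\label{list} Let $\langle x_s\mid s<n\rangle$ be a sequence of elements of $W$,
and put $R_s:=\{x_t\mid s\le t<n\}$.
For every slice $A$, there are $s<n$ and a sequence of colors $\langle i_t\mid t<s\rangle$ such that
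$$\{y\in A\mid \forall t<s\ (y\in N_{i_t}(x_t))\}$$
is a slice which is met by $(x_s,R_s)$.
\end{lemma}
\begin{proof} We attempt to define a decreasing sequence of slices $\langle A_s\mid s\le n\rangle$, starting with $A_0:=A$.
Given $A_s$ with $s<n$, put $I_s:=T(A_s,x_s)$.
If $I_s$ is empty, then $(x_s,R_s)$ meets $A_s$, and we stop.
Otherwise, pick $i_s\in I_s$, taking it outside of $\{i_t\mid t<s,\ I_t=I_s\}$ whenever this is possible,
and let $A_{s+1}:=A_s\cap N_{i_s}(x_s)$. This is a slice by the definition of $I_s$.

Suppose that we never stop. As $n=k\cdot2^k$, there is a set $I$ for which $S:=\{t<n\mid I_t=I\}$ has at least $k$ elements.
Since $|I|\le k$, the rule for picking the colors ensures that $\{i_t\mid t\in S\}=I$.
For each $i\in I$, fix $t(i)\in S$ with $i_{t(i)}=i$, and let $r(i):=x_{t(i)}$.
Put $s:=\min(S)$. Then $r$ maps $T(A_s,x_s)=I$ into $R_s$,
and $A_n\s A_{t(i)+1}\s N_i(r(i))$ for all $i\in I$.
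Thus $A_n$ and $r$ witness that $(x_s,R_s)$ meets $A_s$.
\end{proof}

The index $s$ of the preceding lemma depends on $A$, whereas we need one guess that meets many slices.
What allows us to exchange the quantifiers is that the guess $(x_s,R_s)$ depends only on the points of index at least $s$,
while the slice that it meets depends only on $A$ and the points of index less than $s$.
We keep track of these dependencies by means of elementary submodels.

\begin{defn} Let $\theta_0:=(2^\lambda)^+$ and $\theta_{s+1}:=(2^{\theta_s})^+$ for $s<n$.
For $s\le n$, an \emph{$s$-model} is an elementary submodel $M\prec(H_{\theta_s},{\in})$ such that:
\begin{itemize}
\item $|M|=\nu$, $\nu+1\s M$ and ${}^{<\kappa}M\s M$;
\item $\lambda,\mu,c\in M$, and $H_{\theta_t}\in M$ for every $t<s$.
\end{itemize}
A point $x\in W$ is \emph{generic} over $M$ iff it lies in no small set that belongs to $M$.
\end{defn}

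As $\nu^{<\kappa}=\nu$, for every $s\le n$, every subset of $W$ belongs to some $s$-model.

\begin{prop}\label{down} Suppose that $s<n$, $M$ is an $(s+1)$-model, and $X\in M$ is large.
Then there are an $s$-model $M'\s M$ with $X\in M'$, and a point $x\in X\cap M$ which is generic over $M'$.
\end{prop}
\begin{proof} All $s$-models belong to $H_{\theta_{s+1}}$, and being an $s$-model is definable there from parameters in $M$.
So, by elementarity, there is an $s$-model $M'\in M$ with $X\in M'$.
From $|M'|=\nu$ and $\nu+1\s M$, we get that $M'\s M$.
The union of the small sets belonging to $M'$ is small, and hence does not cover $X$.
By elementarity again, some point of $X\cap M$ lies outside of this union.
\end{proof}

\begin{lemma}\label{swap} There are $s<n$, an $s$-model $M$ and a guess $(x,R)$ such that:
\begin{enumerate}
\item $x$ is generic over $M$;
\item for every $X\in M$ with $x\in X\s W$, there is a slice $A\in M$ with $A\s X$ which is met by $(x,R)$.
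\end{enumerate}
\end{lemma}
\begin{proof} Assume otherwise. Fix an $n$-model $M_n$, and let $X_n:=W$.
By downward recursion on $s<n$, we shall choose $M_s$, $x_s$ and $X_s$ such that, writing $R_s:=\{x_t\mid s\le t<n\}$:
\begin{itemize}
\item[(a)] $M_s$ is an $s$-model, $M_s\s M_{s+1}$, and $x_s\in W\cap M_{s+1}$;
\item[(b)] $X_s$ is a large subset of $X_{s+1}$ which belongs to $M_s$;
\item[(c)] no slice $A\in M_s$ with $A\s X_s$ is met by $(x_s,R_s)$.
\end{itemize}

Suppose that the objects of index greater than $s$ have been chosen.
By Proposition~\ref{down}, fix an $s$-model $M_s\s M_{s+1}$ with $X_{s+1}\in M_s$,
and a point $x_s\in X_{s+1}\cap M_{s+1}$ generic over $M_s$.
This determines $R_s$.
By our assumption, Clause~(2) fails for $M_s$ and $(x_s,R_s)$, and we let $X\in M_s$ be a counterexample.
Then $X_s:=X\cap X_{s+1}$ belongs to $M_s$ and satisfies (c).
It is large, because it contains the generic point $x_s$.

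The set $X_0$ is included in all of the counterexamples.
As it is large and belongs to $M_0$, it includes a slice $A\in M_0$.
By Lemma~\ref{list}, there are $s<n$ and colors $\langle i_t\mid t<s\rangle$ such that
$$A^*:=\{y\in A\mid \forall t<s\ (y\in N_{i_t}(x_t))\}$$
is a slice met by $(x_s,R_s)$.
By (a), $A\in M_s$ and $x_t\in M_s$ for all $t<s$, so that $A^*\in M_s$.
By (b), $A^*\s X_0\s X_s$. This contradicts (c).
\end{proof}

\section{The positive relation}\label{secpos}
We retain the notation of Section~\ref{secguess},
and assume in addition that for no $i\in\{1,\ldots,k\}$ is there an $i$-homogeneous set of size $3$.
Equivalently:
\begin{equation}\label{star}\tag{$*$}
\text{for all }x\in W\text{ and }i\in\{1,\ldots,k\},\text{ no pair from }N_i(x)\text{ has color }i.
\end{equation}
To prove Theorem~C, we must find a $0$-homogeneous set of order-type $\lambda\cdot\kappa$.

\begin{defn} A \emph{system} is a sequence of slices $\vec A=\langle A_\zeta\mid\zeta\in Z\rangle$, with $Z$ a cofinal subset of $\kappa$,
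such that the column of $A_\zeta$ precedes that of $A_{\zeta'}$ whenever $\zeta<\zeta'$.
\begin{itemize}
\item A system $\langle B_\zeta\mid\zeta\in Z'\rangle$ \emph{refines} $\vec A$ iff $Z'\s Z$ and $B_\zeta\s A_\zeta$ for all $\zeta\in Z'$;
\item $\vec A$ is \emph{left-free} iff $T(A_\zeta,y)=\emptyset$ for all $\zeta<\zeta'$ from $Z$ and $y\in A_{\zeta'}$;
\item $\vec A$ is \emph{right-free} iff $T(A_{\zeta'},y)=\emptyset$ for all $\zeta<\zeta'$ from $Z$ and $y\in A_{\zeta}$.
\end{itemize}
\end{defn}

Both forms of freeness pass to refinements.
The next proof reflects a generic point into a model, as in the usual proof of the Erd\H{o}s--Rado theorem by elementary submodels (see \cite{BHT93}).

\begin{lemma}\label{left} There is a left-free system.
\end{lemma}
\begin{proof} Let $M$ and $(x,R)$ be given by Lemma~\ref{swap}.
By recursion on $\zeta<\kappa$, we choose slices $A_\zeta\in M$ that are met by $(x,R)$, and we write $I_\zeta:=T(A_\zeta,x)$.

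At stage $\zeta$, let $Y_\zeta$ be the set of all $y\in W$ such that, for every $\iota<\zeta$,
the column of $A_\iota$ precedes that of $y$, and $T(A_\iota,y)=I_\iota$.
As ${}^{<\kappa}M\s M$, the sequence $\langle (A_\iota,I_\iota)\mid\iota<\zeta\rangle$ is in $M$, and hence so is $Y_\zeta$.
For each $\iota<\zeta$, the union of the columns up to and including that of $A_\iota$ is a small set in $M$, so it does not contain $x$.
Therefore $x\in Y_\zeta$.
By Lemma~\ref{swap}(2), we may pick a slice $A_\zeta\in M$ with $A_\zeta\s Y_\zeta$ which is met by $(x,R)$.

For each $\zeta<\kappa$, let $B_\zeta\s A_\zeta$ and $r_\zeta:I_\zeta\rightarrow R$ be a slice and a function as in Definition~\ref{meets}.
There are only finitely many possibilities for $r_\zeta$,
so we may fix a cofinal $Z\s\kappa$ and a function $r:I\rightarrow R$ such that $r_\zeta=r$ for all $\zeta\in Z$.
Then $\langle B_\zeta\mid\zeta\in Z\rangle$ is a system.
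To check that it is left-free, let $\zeta<\zeta'$ be in $Z$, let $y\in B_{\zeta'}$, and let $i\in\{1,\ldots,k\}$.
\begin{itemize}
\item If $i\notin I$, then since $y\in Y_{\zeta'}$, we have $i\notin T(A_\zeta,y)$, and hence $i\notin T(B_\zeta,y)$.
\item If $i\in I$, then $B_\zeta\cup\{y\}\s N_i(r(i))$, so that $B_\zeta\cap N_i(y)=\emptyset$ by \eqref{star}.
\end{itemize}
Thus $T(B_\zeta,y)=\emptyset$.
\end{proof}

\begin{lemma}\label{right} Every system has a right-free refinement.
\end{lemma}
\begin{proof} Among the refinements of the given system, pick $\vec A=\langle A_\zeta\mid\zeta\in Z\rangle$
so as to minimize the number of nonzero colors occurring on pairs from $U:=\bigcup_{\zeta\in Z}A_\zeta$.

\begin{claim} For every $y\in U$, there is $b(y)<\kappa$ such that $T(A_\zeta,y)=\emptyset$ for all $\zeta\in Z\setminus b(y)$.
\end{claim}
\begin{proof} If this fails for $y$, then for some $i\in\{1,\ldots,k\}$, the set $Z':=\{\zeta\in Z\mid i\in T(A_\zeta,y)\}$ is cofinal in $\kappa$.
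As $y\in U$, the color $i$ occurs on pairs from $U$.
However, $\langle A_\zeta\cap N_i(y)\mid\zeta\in Z'\rangle$ refines $\vec A$,
and by \eqref{star}, the color $i$ does not occur on pairs from its union.
This contradicts the choice of $\vec A$.
\end{proof}

As $\lambda$ is regular and greater than $\kappa$, for each $\zeta\in Z$,
there is a slice $B_\zeta\s A_\zeta$ on which $b$ takes a constant value $b_\zeta$.
As $\kappa$ is regular, there is a cofinal $Z^*\s Z$ such that $b_\zeta\le\zeta'$ for all $\zeta<\zeta'$ from $Z^*$.
Then $\langle B_\zeta\mid\zeta\in Z^*\rangle$ is right-free.
\end{proof}

We now finish the proof of Theorem~C, and with it that of Theorem~A.

\begin{theorem} There is a $0$-homogeneous set of order-type $\lambda\cdot\kappa$.
\end{theorem}
\begin{proof} By Lemmas \ref{left} and \ref{right}, fix a system $\langle A_\zeta\mid\zeta\in Z\rangle$ which is both left-free and right-free.
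By Ramsey's theorem and \eqref{star}, every infinite subset of $W$ has a pair of color $0$.
So, using $\lambda\rightarrow(\lambda,\omega)^2$, we may shrink the slices and assume that each $A_\zeta$ is $0$-homogeneous.

Write $N(y):=N_1(y)\cup\dots\cup N_k(y)$.
By freeness, $|A_\zeta\cap N(y)|<\lambda$ whenever $y\in A_{\zeta'}$ and $\zeta'\neq\zeta$.
Fix a map $\pi:\lambda\rightarrow Z$ that takes every value in $Z$ exactly $\lambda$ many times.
By recursion on $\tau<\lambda$, pick
$$y_\tau\in A_{\pi(\tau)}\setminus\Big(\{y_\sigma\mid\sigma<\tau\}\cup\bigcup\{N(y_\sigma)\mid\sigma<\tau,\ \pi(\sigma)\neq\pi(\tau)\}\Big).$$
This is possible by the regularity of $\lambda$, since we remove from $A_{\pi(\tau)}$ fewer than $\lambda$ many sets, each of size less than $\lambda$.
The set $\{y_\tau\mid\tau<\lambda\}$ is $0$-homogeneous.
It consists of $\lambda$ many points from each $A_\zeta$, so its order-type is $\lambda\cdot\kappa$.
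\end{proof}

\section{The connection to meeting numbers}\label{secneg}
This section is devoted to Theorem~B, and does not depend on the previous two.
We need two known facts.
The first is Bartoszy\'nski's characterization of $\non(\mathcal M)$;
in the notation of \cite[Proposition~2.3]{Rin22}, it says that $\non(\mathcal M)=m(\aleph_0,\aleph_0,\aleph_0)$.

\begin{fact}[{\cite[Lemma~2.4.8]{BJ95}}]\label{meeting}
$\non(\mathcal M)$ is the least size of a family $\mathcal H\s{}^\omega\omega$
such that every infinite partial function from $\omega$ to $\omega$ agrees infinitely often with some member of $\mathcal H$.
\end{fact}

Of course, the set of values may be replaced by any countably infinite set.
The second fact is the existence of Todorcevic's injective subadditive function.

\begin{fact}[{\cite[\S3.2]{Tod07}}]\label{rho}
There is a function $\rho:[\omega_1]^2\rightarrow\omega$ such that, for all $\alpha<\beta<\gamma<\omega_1$:
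\begin{itemize}
\item[(i)] $\rho(\alpha,\gamma)\neq\rho(\beta,\gamma)$;
\item[(ii)] $\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\}$;
\item[(iii)] $\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}$.
\end{itemize}
\end{fact}

Fix such a function. Clauses (ii) and (iii) together give, for all $\alpha<\beta<\gamma<\omega_1$:
\begin{itemize}
\item[(iv)] if $\rho(\alpha,\beta)$ or $\rho(\alpha,\gamma)$ exceeds $\rho(\beta,\gamma)$, then $\rho(\alpha,\beta)=\rho(\alpha,\gamma)$.
\end{itemize}

The next lemma is due to Guzm\'an \cite{Guz17}. We include a proof for the reader's convenience.

\begin{lemma}\label{luzin} If $\non(\mathcal M)=\aleph_1$, then there is a sequence $\langle g_\xi\mid\xi<\omega_1\rangle$ of functions from $\omega$ to $[\omega]^{<\omega}$
such that every infinite partial function from $\omega$ to $[\omega]^{<\omega}$ agrees infinitely often with $g_\xi$ for all but countably many $\xi$.
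\end{lemma}
\begin{proof} For $l<\omega$, let $P_l$ be the countable set of all partial functions from $\omega$ to $[\omega]^{<\omega}$ of size $(l+1)^2$.
By Fact~\ref{meeting}, fix $\{h_j\mid j<\omega_1\}\s\prod_{l<\omega}P_l$ such that every element of this product agrees infinitely often with some $h_j$.

Given $\xi<\omega_1$, go through the pairs $(l,j)\in\omega\times\xi$ with $\rho(j,\xi)\le l$ in lexicographic order.
At the pair $(l,j)$, select an element of $h_j(l)$ whose first coordinate differs from those of all previously selected elements.
This is possible, since by (i), fewer than $(l+1)^2$ pairs precede $(l,j)$.
Let $g_\xi$ be any total function containing all the selected elements.

Now let $g$ be an infinite partial function. For each $l$, pick $h(l)\in P_l$ with $h(l)\s g$,
and find $j$ such that $h_j(l)=h(l)$ for infinitely many $l$.
For every $\xi>j$, infinitely many of the elements selected for $g_\xi$ belong to $g$.
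\end{proof}

We shall turn these functions into guesses about ordinals by composing them on both sides with enumerations of countable ordinals,
in the manner of \cite[Lemma~3.5]{Rin22}.
The shape of the graph, in which a vertex chooses neighbors of smaller height in later columns, is that of the classical $\ch$ constructions \cite{EH71,BH87}.

Let $V:=\{(\alpha,\xi)\mid\alpha<\xi<\omega_1\}$, ordered lexicographically in type $\omega_1^2$.
We call $\alpha$ the \emph{column} of $(\alpha,\xi)$.
A set $H\s\omega_1\times\omega_1$ is \emph{wide} iff it has uncountably many points in each of infinitely many columns.
A set that is not wide is a finite union of sets of order-type at most $\omega_1$.
Hence every set of order-type $\omega_1\omega$ is wide.

\begin{theorem}\label{graph} Suppose that $\non(\mathcal M)=\aleph_1$. Then there is a graph $G$ on $V$ such that:
\begin{enumerate}
\item every edge has the form $\{(\alpha,\xi),(\beta,\eta)\}$ with $\alpha<\beta<\eta<\xi$ and $\rho(\alpha,\xi)<\rho(\beta,\xi)$;
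\item if $\{(\alpha,\xi),(\beta,\eta),(\gamma,\zeta)\}$ is a triangle with $\alpha<\beta<\gamma$, then $\rho(\gamma,\xi)<\rho(\beta,\xi)$;
\item every wide $H\s V$ has an element with neighbors in $H$ in infinitely many later columns.
\end{enumerate}
\end{theorem}
\begin{proof} Let $\langle g_\xi\mid\xi<\omega_1\rangle$ be given by Lemma~\ref{luzin}.
For $v=(\alpha,\xi)$ in $V$, let
$$D_v:=\{\beta\mid\alpha<\beta<\xi\ \&\ \rho(\alpha,\xi)<\rho(\beta,\xi)\}.$$
We define a partial function $p_v$ from $D_v$ to $V$, where $p_v(\beta)$, when defined, has the form $(\beta,\eta)$ with $\eta<\xi$.
The definition of $p_v(\beta)$ is by recursion on $\xi$, and for a fixed $v$, by recursion on $\rho(\beta,\xi)$.

Given $\beta\in D_v$, let $E(v,\beta)$ be the set of all vertices $p_w(\beta)$, where $w=p_v(\beta')$ for some $\beta'\in D_v$ with $\rho(\beta',\xi)<\rho(\beta,\xi)$,
and both values are defined. By (i),
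\begin{equation}\label{bound}|E(v,\beta)|\le\rho(\beta,\xi).\end{equation}
Next, consider the set of candidates
$$C(v,\beta):=\{(\beta,\eta)\mid\beta<\eta<\xi\ \&\ \rho(\eta,\xi)\in g_\xi(\rho(\beta,\xi))\}.$$
Let $p_v(\beta)$ be the least element of $C(v,\beta)\setminus E(v,\beta)$, leaving it undefined if this set is empty.
The edges of $G$ are the pairs $\{v,p_v(\beta)\}$.

Clause~(1) is immediate.
For Clause~(2), write $v$, $w$, $x$ for the three vertices in the order listed, so that $w=p_v(\beta)$ and $x=p_v(\gamma)=p_w(\gamma)$.
If $\rho(\beta,\xi)<\rho(\gamma,\xi)$, then $x\in E(v,\gamma)$, contrary to the definition of $p_v(\gamma)$.
So, by (i), $\rho(\gamma,\xi)<\rho(\beta,\xi)$.

For Clause~(3), let $H\s V$ be wide, and fix columns $\alpha<\beta_0<\beta_1<\cdots$ in each of which $H$ is uncountable.
Pick $\delta<\omega_1$ such that, for every $l<\omega$, there are infinitely many $\eta<\delta$ with $(\beta_l,\eta)\in H$.
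By (i), the numbers $m_l:=\rho(\beta_l,\delta)$ are pairwise distinct,
and for each $l$, we may fix $F_l\s\delta$ of size $m_l+1$ such that $(\beta_l,\eta)\in H$ and $\rho(\eta,\delta)\ge m_l$ for all $\eta\in F_l$.
Define an infinite partial function $g$ via
$$g(m_l):=\{\rho(\eta,\delta)\mid\eta\in F_l\}.$$
Pick $\xi>\delta$ such that $v:=(\alpha,\xi)$ is in $H$ and $g_\xi$ agrees with $g$ infinitely often.
Infinitely many $l$ satisfy the hypothesis of the following claim, so it remains only to prove it.

\begin{claim} If $g_\xi(m_l)=g(m_l)$ and $m_l>\max\{\rho(\delta,\xi),\rho(\alpha,\xi)\}$, then $p_v(\beta_l)$ is defined and belongs to $H$.
\end{claim}
\begin{proof} By (iv), $\rho(\beta_l,\xi)=m_l$, and $\rho(\eta,\xi)=\rho(\eta,\delta)$ for all $\eta\in F_l$.
It follows that $\beta_l\in D_v$ and, using (i), that $C(v,\beta_l)=\{\beta_l\}\times F_l$.
This is a subset of $H$ of size $m_l+1$, so by \eqref{bound}, it is not covered by $E(v,\beta_l)$.
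\end{proof}
Thus $G$ satisfies all three clauses.
\end{proof}

Theorem~B is the conjunction of the following two corollaries.

\begin{cor}\label{k4} If $\non(\mathcal M)=\aleph_1$, then $\omega_1^2\nrightarrow(\omega_1\omega,4)^2$.
\end{cor}
\begin{proof} Let $G$ be given by Theorem~\ref{graph}. By Clause~(3), it has no independent set of order-type $\omega_1\omega$.
Suppose that it has four pairwise adjacent vertices.
They lie in columns $\alpha<\beta<\gamma<\delta$, and we write $(\alpha,\xi)$ and $(\beta,\eta)$ for the first two.

By Clause~(2), both $\rho(\gamma,\xi)$ and $\rho(\delta,\xi)$ are less than $\rho(\beta,\xi)$. So (iii) and (iv) give
$$\rho(\gamma,\delta)\le\max\{\rho(\gamma,\xi),\rho(\delta,\xi)\}<\rho(\beta,\xi)=\rho(\beta,\gamma).$$
On the other hand, by Clauses (1) and (2), both $\rho(\beta,\eta)$ and $\rho(\delta,\eta)$ are less than $\rho(\gamma,\eta)$. So (iii) and (iv) give
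$$\rho(\beta,\gamma)\le\max\{\rho(\beta,\eta),\rho(\gamma,\eta)\}=\rho(\gamma,\eta)=\rho(\gamma,\delta).$$
These two inequalities are incompatible.
\end{proof}

\begin{cor} If $\non(\mathcal M)=\aleph_1$, then $\omega_1\cdot\epsilon\nrightarrow(\omega_1\omega,3)^2$ for every $\epsilon<\omega_1$.
\end{cor}
\begin{proof} We may assume that $\epsilon$ is infinite. Let $G$ be given by Theorem~\ref{graph}.
By (i), fix an infinite $Z\s\omega$ on which $\beta\mapsto\rho(\beta,\omega)$ is increasing.
Let $G'$ be the graph on $V':=Z\times(\omega_1\setminus(\omega+1))$ consisting of those edges $\{(\alpha,\xi),(\beta,\eta)\}\s V'$ of $G$,
with $\alpha<\beta$, for which $\rho(\beta,\xi)>\rho(\omega,\xi)$.
For each $(\alpha,\xi)$, this requirement excludes only finitely many $\beta$.
So, by Clause~(3), every wide subset of $V'$ contains an edge of $G'$.

If $\{(\alpha,\xi),(\beta,\eta),(\gamma,\zeta)\}$ were a triangle of $G'$ with $\alpha<\beta<\gamma$, then (iv) would give
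$$\rho(\beta,\xi)=\rho(\beta,\omega)<\rho(\gamma,\omega)=\rho(\gamma,\xi),$$
contrary to Clause~(2). So $G'$ is triangle-free.

Finally, copy $G'$ to $\epsilon\times\omega_1$ along a bijection that maps columns onto columns.
Such a bijection preserves wideness, so the copy has no independent set of order-type $\omega_1\omega$.
\end{proof}

\section{Applications}
\begin{cor} Let $k$ be a positive integer. Then:
\begin{enumerate}
\item $(\kappa^+)^2\rightarrow(\kappa^+\cdot\kappa,(3)_k)^2$ for every infinite cardinal $\kappa=\kappa^{<\kappa}$;
\item $\lambda\cdot\omega_1\rightarrow(\lambda\cdot\omega,(3)_k)^2$ for every regular uncountable cardinal $\lambda$.
\end{enumerate}
\end{cor}
\begin{proof} Apply Theorem~C, with $\lambda:=\kappa^+$ for (1), and with $\kappa:=\omega$ for (2).
\end{proof}

The case $k=2$ of Clause~(1) is due to Baumgartner and Hajnal \cite{BH87}.

\begin{cor} If $\non(\mathcal M)=\aleph_1$, then for every positive integer $k$,
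the least ordinal $\alpha$ satisfying $\alpha\rightarrow(\omega_1\omega,(3)_k)^2$ is $\omega_1^2$.
\end{cor}
\begin{proof} By Theorem~A and Theorem~B(2).
\end{proof}

\begin{cor}\label{folkman} If $\non(\mathcal M)=\aleph_1$, then there is a $K_4$-free graph on $\omega_1^2$
such that no subgraph induced on a set of order-type $\omega_1^2$ is the union of finitely many triangle-free graphs.
\end{cor}
\begin{proof} Take the graph of Corollary~\ref{k4}.
If its edges on a set of order-type $\omega_1^2$ were partitioned into triangle-free classes numbered $1,\ldots,k$,
then giving the color $0$ to the non-edges would contradict Theorem~A.
\end{proof}

By compactness, and since $\ch$ holds in $L$, Corollary~\ref{folkman} recovers the theorem of Ne\v{s}et\v{r}il and R\"odl \cite{NR76}
that for every $k$, some finite $K_4$-free graph is not the union of $k$ triangle-free graphs.
For $k=2$ this is a theorem of Folkman \cite{Fol70}, and the idea of deriving it from infinite ordinals is from \cite{BH87}.

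\section{Some open problems}
The number of colors in Theorem~A cannot be infinite, since Sierpi\'nski's coloring shows that $2^{\aleph_0}\nrightarrow(3)^2_\omega$.
The theorem of Erd\H{o}s and Hajnal for one triangle suggests trying to enlarge the first goal instead.

\begin{q} Does $\zfc$ prove that $\omega_1^2\rightarrow(\omega_1\alpha,(3)_k)^2$ for all $\alpha<\omega_1$ and $k<\omega$?
\end{q}

By \cite[Theorem~B]{Rin22}, passing from $J[\aleph_2]$ to $J_\omega[\aleph_2]$ amounts to passing from $\non(\mathcal M)$ to $\mathfrak b$.
The guesses supplied by $\mathfrak b=\aleph_1$ are finite sets of uncontrolled size, and with them we lose the bound \eqref{bound}.
So our method does not decide the following (compare \cite{LHW19,CGW20}).

\begin{q} Does $\mathfrak b=\aleph_1$ imply that $\omega_1\omega\nrightarrow(\omega_1\omega,3)^2$?
\end{q}

Lastly, cardinal arithmetic is used in Theorem~C only to obtain models that are closed under sequences of length less than $\kappa$.

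\begin{q} Does $\omega_2\cdot\omega_2\rightarrow(\omega_2\cdot\omega_1,(3)_k)^2$ hold for all $k<\omega$ without assuming $\ch$?
\end{q}

\end{document}
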